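\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{\bf A Short Proof of a Polylogarithmic Competitive Ratio\\ for the $k$-Server Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bansal, Buchbinder, M\k{a}dry and Naor that the $k$-server problem has an $O(\log^2 k\log^3 n\log\log n)$-competitive randomized algorithm on every $n$-point metric space. The proof yields the ratio $O(\log k\log^2 n)$, with no additive term. It is self-contained except for the standard embedding of a metric into random trees.
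\end{abstract}

\section{Introduction}

In the $k$-server problem \cite{MMS90}, an algorithm controls $k$ servers in a metric space with $n$ points. Points are requested one at a time, and a server must reach each request before the next one is revealed. A randomized algorithm is $\alpha$-competitive if, on every request sequence fixed in advance, the expected distance its servers travel is at most $\alpha$ times the offline optimum. (An additive constant is usually allowed, but we will not need one.)

Deterministic algorithms cannot beat the ratio $k$ \cite{MMS90}. The work function algorithm achieves $2k-1$ \cite{KP95}, and a recent preprint improves its analysis to $k$ \cite{CKZ26}. Bansal, Buchbinder, M\k{a}dry and Naor \cite{BBMN} showed that randomization brings the ratio down to $O(\log^2 k\log^3 n\log\log n)$. Following Cot\'e et al.~\cite{CMP08}, they work on a hierarchically well-separated tree (HST) and solve an allocation problem at each of its nodes.

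Bubeck et al.~\cite{BCLLM} replaced this recursion by continuous-time mirror descent and obtained $O(\log^2 k\log n)$. Buchbinder, Gupta, Molinaro and Naor \cite{BGMN} obtained the same bound with one Bregman projection per request, and Coester and Cosson \cite{CC26} achieved it in polynomial time. Most recently, a preprint of OpenAI \cite{OAI26} gives $O(\log^2 k)$ on every metric by a considerably more involved argument. This matches the worst-case lower bound of \cite{BCR23}.

The simplest earlier route to the theorem of \cite{BBMN} that we know goes through the bound of \cite{BGMN} for trees of small depth. One projects onto a polytope with exponentially many constraints, derives structural properties of the projected point from its Lagrange multipliers, and then relates the movement to the drop in a divergence. The solution uses $k+\frac12$ servers, so it must be converted to one with $k$ servers \cite{BCLLM}. Finally, the depth reduction and the rounding theorem of \cite{BBMN} are invoked.

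\subsection{Our Result}

We prove the following, which implies the main theorem of \cite{BBMN}. We assume $2\le k<n$, as the other cases are trivial.

\begin{thm}\label{thm:main}
On every metric space with $n$ points, the $k$-server problem has an $O(\log k\log^2 n)$-competitive randomized algorithm.
\end{thm}

This ratio is known from \cite{BCLLM,BGMN}, and our contribution is the proof. It has three parts.

\begin{enumerate}
\item For each subtree and each $j$, we maintain an estimate of the probability that the subtree holds fewer than $j$ servers. The estimates are updated by an \emph{unconstrained} minimization of their movement plus the worst-case change of a potential. The potential then pays for the movement by definition. Optimality implies that, up to a factor $1\pm\eps$, the estimates come from a true distribution over configurations that serve the request.

\item An explicit Lipschitz formula turns the estimates into a fractional solution with exactly $k$ servers. Every child of a node gets an amount computed from its own estimates, except for the child with the most leaves, which gets the rest. The error of $1\pm\eps$ is thus incurred at most $\log_2 n$ times along a path, whatever the depth of the tree.

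\item The fractional solution is rounded in one pass down the tree, at the loss of a factor of $4$.
\end{enumerate}

The proof uses a single potential function. It needs no differential equations, no analysis of Lagrange multipliers, no extra half server, and no transformation of the tree.

\paragraph{Relation to earlier proofs.}
The shifted variables for ``fewer than $j$ servers'' and a logarithmic potential on them come from \cite{BBMN}. Our potential is the multiscale relative entropy of \cite{BCLLM,BGMN}. Paying a factor $1/\eps$ in movement for a multiplicative slack of $\eps$ is familiar from positive body chasing \cite{BBLS23}, and a movement term is used to make an update lazy in \cite{CC26}.

The closest work to the second part is the tree allocation of \cite{OAI26}. There, the requests are drawn from a known prior, the posterior probabilities of the same events for the offline optimum are tracked, and the prior is removed by minimax and compactness (see also \cite{KMPS26} for this approach). Three ideas that we use appear in \cite{OAI26}: convex functions of these probabilities give superadditive lower bounds on the allocation, steeper functions for smaller subtrees create slack, and a dominant child can take the remainder. That paper aims at the ratio $O(\log k)$ on HSTs and measures subtrees by sizes that change over time, and its allocation theorem takes three sections to prove. We measure a subtree by its number of leaves, as in the depth reduction of \cite{BBMN}, so that all parameters are fixed in advance. The rounding invariant and the use of exchanges are from \cite{BBK99,BBMN}, and constant-factor roundings of this kind also appear in \cite{CC26,OAI26}.

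What we believe to be new is the update rule \eqref{eq:update}, which needs neither a projection nor a prior, and the memoryless allocation formula \eqref{eq:F}--\eqref{eq:alloc}.

\subsection{Preliminaries}

\paragraph{Hierarchically well-separated trees.}
In this paper an \emph{HST} is a rooted tree in which each node $v$ has weight $w_v=\Delta\cdot 2^{-\mathrm{depth}(v)}$, for some $\Delta>0$, and the edge from $v$ to its parent has length $w_v$. The leaves are the points of the metric. We write $r$ for the root, $n_v$ for the number of leaves in the subtree of $v$, and $c\prec v$ if $c$ is a child of $v$. The only result we import is the following.

\begin{thm}[Fakcharoenphol, Rao and Talwar \cite{FRT}]\label{thm:frt}
For every $n$-point metric space $(M,d)$ there is a random HST $T$ with leaf set $M$ such that, for all $p,q\in M$, we have $d_T(p,q)\ge d(p,q)$ always, and $\Ex\, d_T(p,q)\le O(\log n)\cdot d(p,q)$.
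\end{thm}

For a vector $a$ indexed by the nodes, let $\|a\|=\sum_v w_v|a_v|$. The decay of the weights is used only through the next observation.

\begin{obs}\label{obs:sum}
Let $a,b$ be non-negative vectors with $a_r=0$. If $\sum_{c\prec v}a_c\le a_v+\sum_{c\prec v}b_c$ for every internal node $v$, then $\|a\|\le 2\|b\|$.
\end{obs}
\begin{proof}
Multiply the inequality at $v$ by $w_v/2$, which is the weight of each child of $v$, and sum over $v$. This gives $\|a\|\le\frac12\|a\|+\|b\|$.
\end{proof}

\paragraph{Configurations.}
A \emph{fractional configuration} is a non-negative vector $z$ with $z_r=k$ and $z_v=\sum_{c\prec v}z_c$ for every internal node $v$. A \emph{configuration} $C$ is an integral one, so $C_v$ counts the servers in the subtree of $v$. The cheapest move from $C$ to $C'$ costs $\|C-C'\|$: at least $|C_v-C'_v|$ servers must cross the edge above $v$, and matching the servers bottom-up attains this for all $v$. We allow several servers to move in one step. By the triangle inequality, postponing the moves of each server until it serves a request does not increase the cost.

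We denote the initial configuration by $C^0$ and the leaf requested at time $t\ge1$ by $\rho(t)$. Let $\cS_t$ be the finite set of configurations with $C_{\rho(t)}\ge1$, and let $\cS_0=\{C^0\}$. The optimal cost on $T$ is denoted by $\opt_T$.

\paragraph{Profiles and estimates.}
Let $\delta=1/(k+1)$. The \emph{profile} of a configuration $C$ is the vector $y(C)$ with coordinates
\[
y_{v,j}(C)=\delta+\mathbf 1[C_v<j],\qquad v\in T,\quad 1\le j\le kn_v .
\]
(The range of $j$ is chosen so that a node has as many coordinates as its children together.) For a vector $u$ with these coordinates, let $u_v=(u_{v,j})_j$ and $\|u\|=\sum_{v,j}w_v|u_{v,j}|$. With $x^+=\max\{x,0\}$, counting gives
\begin{equation}\label{eq:profile}
\|y(C)-y(C')\|=\|C-C'\|\qquad\text{and}\qquad \sum_{j=1}^h y_{v,j}(C)=\delta h+(h-C_v)^+ .
\end{equation}
For a distribution $\pi$ over configurations, let $y(\pi)=\Ex_{C\sim\pi}\,y(C)$. Fix $\eps=1/(6\log_2 n)$. We say that $u$ \emph{estimates} $\pi$ if, in every coordinate,
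\begin{equation}\label{eq:estimate}
(1-\eps)\,u\le y(\pi)\le(1+\eps)\,u .
\end{equation}

\section{Overview of the Proof}

We state the three parts for a fixed HST $T$ with $n$ leaves, and then deduce Theorem~\ref{thm:main}.

\paragraph{Maintaining an estimate.}
Section~\ref{s:track} shows that estimates can be maintained with little movement.

\begin{thm}\label{thm:track}
There is a deterministic online algorithm that produces vectors $u^0,u^1,\ldots$ such that each $u^t$ estimates some distribution on $\cS_t$, and
$\sum_{t\ge1}\|u^t-u^{t-1}\|\le\eps^{-1}\ln(2k+4)\cdot\opt_T$.
\end{thm}

\paragraph{From estimates to fractional servers.}
In Section~\ref{s:alloc} we use an estimate of $\pi$ to place every server that $\pi$ is certain about.

\begin{thm}\label{thm:alloc}
There is a map $Z$, satisfying $\|Z(u)-Z(u')\|\le12\|u-u'\|$ for all $u,u'$, with the following property. If $u$ estimates $\pi$, then $z=Z(u)$ is a fractional configuration, and $z_v\ge\min\{C_v:\pi(C)>0\}$ for every node $v$.
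\end{thm}

\paragraph{Rounding.}
A random variable \emph{rounds} a real number $s$ if it takes values in $\{\lfloor s\rfloor,\lceil s\rceil\}$ and has mean $s$. Section~\ref{s:round} proves the following.

\begin{thm}\label{thm:round}
Given fractional configurations $z^0=C^0,z^1,z^2,\ldots$ online, one can maintain random configurations $X^0=C^0,X^1,X^2,\ldots$ such that $X^t_v$ rounds $z^t_v$ for all $v$ and $t$, and $\Ex\|X^t-X^{t-1}\|\le4\|z^t-z^{t-1}\|$.
\end{thm}

\paragraph{Combining the parts.}
The main theorem follows by composing these three results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sample $T$ from Theorem~\ref{thm:frt}, run the algorithm of Theorem~\ref{thm:track} on it, and let $z^t=Z(u^t)$. By Theorem~\ref{thm:alloc} we have $z^0\ge C^0$, and hence $z^0=C^0$, as both have $k$ servers. We also have $z^t_{\rho(t)}\ge1$ for $t\ge1$. So the configuration $X^t$ of Theorem~\ref{thm:round} always has a server at $\rho(t)$, and the expected cost on $T$ is at most
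\[
4\cdot12\cdot\eps^{-1}\ln(2k+4)\cdot\opt_T=288\log_2 n\cdot\ln(2k+4)\cdot\opt_T .
\]
The same moves cost no more in $M$. Finally, evaluating an optimal solution for $M$ on $T$ shows that $\Ex\,\opt_T$ is at most $O(\log n)$ times the optimal cost in $M$.
\end{proof}

\section{Maintaining an Estimate}\label{s:track}

\subsection{Description of the Algorithm}

For $a,b>0$, let $\phi(a,b)=a\ln(a/b)-a+b$. This function is non-negative, vanishes when $a=b$, and satisfies $\partial_a\phi=\ln(a/b)$ and $\partial_b\phi=1-a/b$. The potential of a configuration $C$ and a positive vector $u$ is
\[
\Phi(C,u)=\sum_{v,j}w_v\,\phi\bigl(y_{v,j}(C),u_{v,j}\bigr).
\]

\noindent\fbox{\begin{minipage}{0.97\linewidth}
{\bf Estimation algorithm.} Set $u^0=y(C^0)$. At time $t\ge1$, let $u^t$ be the positive vector $u$ that minimizes
\begin{equation}\label{eq:update}
G_t(u)=\eps\|u-u^{t-1}\|+\max_{C\in\cS_t}\bigl(\Phi(C,u)-\Phi(C,u^{t-1})\bigr).
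\end{equation}
\end{minipage}}

\medskip
The minimizer exists and is unique, since $G_t$ is continuous, is strictly convex, and tends to infinity when any coordinate tends to $0$ or to $\infty$.

\paragraph{Intuition.}
All we know about the optimum at time $t$ is that it lies in $\cS_t$. The algorithm moves as long as the potential pays for the movement against every member of $\cS_t$. When it stops, some mixture of these configurations blocks all directions, and this mixture is the distribution that $u^t$ estimates.

\subsection{Competitive Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:track}]
Clearly $u^0$ estimates the point mass at $C^0$. For $t\ge1$, we claim that the convex hull of the gradients $\nabla_u\Phi(C,u^t)$, $C\in\cS_t$, meets the box $\{g:|g_{v,j}|\le\eps w_v\text{ for all }v,j\}$. Otherwise, a hyperplane strictly separates these two compact convex sets. As the minimum of $\langle g,e\rangle$ over the box is $-\eps\|e\|$, we get a direction $e$ with
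\[
\langle\nabla_u\Phi(C,u^t),e\rangle<-\eps\|e\|\qquad\text{for all }C\in\cS_t .
\]
A small step from $u^t$ in direction $e$ then decreases $G_t$, a contradiction. So there is a distribution $\pi$ on $\cS_t$ whose average gradient lies in the box. The coordinates of this average are $w_v\bigl(1-y_{v,j}(\pi)/u^t_{v,j}\bigr)$, and thus $u^t$ and $\pi$ satisfy \eqref{eq:estimate}.

We now bound the movement. Profiles have coordinates in $[\delta,1+\delta]$, so by \eqref{eq:estimate} every $u^t$ has coordinates in $[\delta/2,2(1+\delta)]$. For $a$ and $b$ in these respective ranges, $|\partial_a\phi|\le\ln(2(1+\delta)/\delta)=\ln(2k+4)$. Let $C^t\in\cS_t$ be the configurations of an optimal solution. Then
\begin{align*}
\eps\|u^t-u^{t-1}\|&\le\Phi(C^t,u^{t-1})-\Phi(C^t,u^t)\\
&\le\Phi(C^{t-1},u^{t-1})-\Phi(C^t,u^t)+\ln(2k+4)\,\|C^t-C^{t-1}\| .
\end{align*}
The first inequality holds because $G_t(u^t)\le G_t(u^{t-1})=0$. The second follows from the bound on $\partial_a\phi$ and \eqref{eq:profile}. Summing over $t$ proves the theorem, since $\Phi\ge0$ and $\Phi(C^0,u^0)=0$.
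\end{proof}

\section{Fractional $k$-server on HSTs}\label{s:alloc}

This section proves Theorem~\ref{thm:alloc}.

\subsection{The Algorithm}

For a vector $x=(x_1,\ldots,x_m)$, define
\begin{equation}\label{eq:F}
F(x)=\max_{h\in\{0,\ldots,m\}}\ \min\Bigl\{h,\ (1+3\delta)h-\sum_{j=1}^h x_j\Bigr\}.
\end{equation}
Note that $F$ is non-increasing in each coordinate, and that $|F(x)-F(x')|\le\sum_j|x_j-x'_j|$.

At each internal node, fix a child with the largest number of leaves and call it \emph{heavy}. The other children are \emph{light}. Let $\gamma=(1+\eps)/(1-\eps)$, and define \emph{slopes} by $\lambda_r=2$ and, for $c\prec v$,
\[
\lambda_c=\lambda_v\ \text{ if $c$ is heavy},\qquad \lambda_c=\gamma\lambda_v\ \text{ if $c$ is light}.
\]
A light child has at most half of the leaves of its parent, so a path from the root contains at most $\log_2 n$ light nodes. Since $\gamma\le1+0.4/\log_2 n$ and $2e^{0.4}<3$, all slopes lie in $[2,3]$.

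\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
{\bf The map $z=Z(u)$.} Set $z_r=k$. Going down the tree, at each internal node $v$ set
\begin{equation}\label{eq:alloc}
z_c=F\bigl((1+\eps)\lambda_v u_c\bigr)\qquad\text{for every light }c\prec v,
\end{equation}
and give the heavy child the remainder $z_v-\sum_{\text{light }c\prec v}z_c$.
\end{minipage}}

\paragraph{Intuition.}
If we ignore $\delta$ and $\eps$, a light node $c$ receives $\sum_j(1-\lambda_c\Pr_\pi[C_c<j])^+$ servers. It gets its $j$-th server in full if $\pi$ is certain about it, and at a discount otherwise. The slightly larger slope at each light child absorbs the error in the estimate. The term $3\delta h$ in \eqref{eq:F} offsets the shift in the profiles, and the minimum with $h$ keeps this offset from creating extra servers.

\subsection{Feasibility}

Suppose that $u$ estimates $\pi$. Define the \emph{demand} of $v$ at slope $\lambda$ by $D_\lambda(v)=F(\lambda y_v(\pi))$. By \eqref{eq:profile}, with $C$ drawn from $\pi$,
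\begin{equation}\label{eq:demand}
D_\lambda(v)=\max_{h\in\{0,\ldots,kn_v\}}\ \min\bigl\{h,\ h+(3-\lambda)\delta h-\lambda\,\Ex(h-C_v)^+\bigr\}.
\end{equation}

\begin{lemma}\label{l:demand}
For every $\lambda\in[2,3]$:
\begin{enumerate}
\item[(a)] $D_\lambda(v)\ge\min\{C_v:\pi(C)>0\}$ for every node $v$;
\item[(b)] $D_\lambda(r)\le k$;
\item[(c)] $D_\lambda(v)\ge\sum_{c\prec v}D_\lambda(c)$ for every internal node $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $h=\min\{C_v:\pi(C)>0\}$ in \eqref{eq:demand}. The expectation vanishes, so the minimum equals $h$.

(b) If $h\le k$, the first term of the minimum is at most $k$. If $h\ge k+1$, then $\delta h\le h-k$. As $C_r=k$, the second term is then at most $h+(h-k)-2(h-k)=k$.

(c) Let $h_c$ attain the maximum for the child $c$, and take $h=\sum_c h_c\le kn_v$ for $v$. Since $(h-C_v)^+\le\sum_c(h_c-C_c)^+$, each of the two terms of the minimum for $v$ is at least the sum of the corresponding terms for the children. So both are at least $\sum_c D_\lambda(c)$.
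\end{proof}

We now show, by induction down the tree, that
\begin{equation}\label{eq:inv}
z_v\ge D_{\lambda_v}(v)\qquad\text{for every node }v.
\end{equation}
At the root this is Lemma~\ref{l:demand}(b). Suppose that it holds at an internal node $v$. For a light child $c$, \eqref{eq:estimate} gives $\lambda_v y_c(\pi)\le(1+\eps)\lambda_v u_c\le\lambda_c y_c(\pi)$. As $F$ is non-increasing,
\[
D_{\lambda_c}(c)\le z_c\le D_{\lambda_v}(c).
\]
The left inequality is \eqref{eq:inv} for $c$. For the heavy child $c^*$, the right inequality and Lemma~\ref{l:demand}(c) give
\[
z_{c^*}\ \ge\ D_{\lambda_v}(v)-\sum_{\text{light }c\prec v}D_{\lambda_v}(c)\ \ge\ D_{\lambda_v}(c^*),
\]
which is \eqref{eq:inv} for $c^*$, since $\lambda_{c^*}=\lambda_v$.

By \eqref{eq:inv} and Lemma~\ref{l:demand}(a), $z_v\ge\min\{C_v:\pi(C)>0\}\ge0$ for all $v$. The equalities $z_r=k$ and $z_v=\sum_{c\prec v}z_c$ hold by construction, so $z$ is a fractional configuration.

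\subsection{Performance Analysis}

Let $z=Z(u)$, $z'=Z(u')$ and $a_v=|z_v-z'_v|$. For a light child $c$ of $v$ we have $(1+\eps)\lambda_v\le\lambda_c\le3$, and so $a_c\le3\sum_j|u_{c,j}-u'_{c,j}|$. For the heavy child, $a_{c^*}\le a_v+\sum_{\text{light }c\prec v}a_c$. Hence
\[
\sum_{c\prec v}a_c\le a_v+6\sum_{c\prec v}\sum_j|u_{c,j}-u'_{c,j}| .
\]
Observation~\ref{obs:sum} gives $\|z-z'\|\le12\|u-u'\|$, completing the proof of Theorem~\ref{thm:alloc}. \qed

\section{Online Rounding}\label{s:round}

The rounding algorithm draws a uniform $\omega\in[0,1)$ once. Every event below is a finite union of half-open intervals, and every random variable is a step function of $\omega$. The algorithm constructs the entire function $X^t$ deterministically, and moves its servers to $X^t(\omega)$.

A single variable is easy to update. If $X$ rounds $s$, then for every $s'$ there is a $Y$ such that
\begin{equation}\label{eq:single}
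Y\text{ rounds }s'\qquad\text{and}\qquad\Ex|Y-X|=|s'-s| .
\end{equation}
Indeed, after permuting intervals we may assume that $X(\omega)=\lfloor s+\omega\rfloor$, and then we take $Y(\omega)=\lfloor s'+\omega\rfloor$. The next lemma makes the updated children of a node agree with their parent.

\begin{lemma}\label{l:repair}
Suppose that $Y_i$ rounds $s_i$ for $i=1,\ldots,m$, and that $X$ rounds $\sum_i s_i$. Then there are $X_1,\ldots,X_m$ such that $X_i$ rounds $s_i$, $\sum_i X_i=X$, and $\sum_i\Ex|X_i-Y_i|\le\Ex\bigl|X-\sum_i Y_i\bigr|$.
\end{lemma}
\begin{proof}
Start with $X_i=Y_i$. In terms of the current values, define the integer surplus $S=\sum_i X_i-X$, which has mean zero, and the events
\[
A_i=\{S>0,\ X_i>s_i\},\qquad B_i=\{S<0,\ X_i<s_i\}.
\]
For $i=1,\ldots,m$ in turn, let $\mu=\min\{\Pr[A_i],\Pr[B_i]\}$, and choose subsets of $A_i$ and of $B_i$ of probability $\mu$ each. Decrease $X_i$ by one on the first, and increase it by one on the second. Then $X_i$ still rounds $s_i$, we have $\Ex|X_i-Y_i|=2\mu$, and $\Ex|S|$ drops by $2\mu$. This proves the bound on the total change. Moreover, one of $A_i$ and $B_i$ is now empty. It stays empty, because $X_i$ does not change again and the events $\{S>0\}$ and $\{S<0\}$ only shrink.

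Suppose that $S$ is not identically zero at the end. As its mean is zero, there are $\omega,\omega'$ with $S(\omega)\ge1$ and $S(\omega')\le-1$. Since $|X(\omega)-X(\omega')|\le1$, we get $\sum_i X_i(\omega)>\sum_i X_i(\omega')$. So some $i$ has $X_i(\omega)>X_i(\omega')$, that is, $X_i(\omega)>s_i>X_i(\omega')$. Then $\omega\in A_i$ and $\omega'\in B_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Given $X^{t-1}$, use \eqref{eq:single} to choose, for each node $c\ne r$, a variable $Y_c$ that rounds $z^t_c$ and satisfies $\Ex|Y_c-X^{t-1}_c|=|z^t_c-z^{t-1}_c|$. Set $X^t_r=k$. Going down the tree, at each internal node $v$ apply Lemma~\ref{l:repair} to $X^t_v$ and $(Y_c)_{c\prec v}$ to obtain $(X^t_c)_{c\prec v}$. The result is a random configuration in which each $X^t_v$ rounds $z^t_v$. As $X^{t-1}_v=\sum_{c\prec v}X^{t-1}_c$, the lemma and the triangle inequality give
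\begin{align*}
\sum_{c\prec v}\Ex|X^t_c-X^{t-1}_c|
&\le\Ex\Bigl|X^t_v-\sum_{c\prec v}Y_c\Bigr|+\sum_{c\prec v}|z^t_c-z^{t-1}_c|\\
&\le\Ex|X^t_v-X^{t-1}_v|+2\sum_{c\prec v}|z^t_c-z^{t-1}_c| .
\end{align*}
By Observation~\ref{obs:sum}, $\Ex\|X^t-X^{t-1}\|\le4\|z^t-z^{t-1}\|$.
\end{proof}

\end{document}
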